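\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,bm}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Optimal Optical Rotation of a Quantum Dot Spin in a Finite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately light of duration $T$ and peak Rabi energy $\Omega_0$ can rotate an electron spin via discrete and continuum trion states. The least coherent error over all pulses is $\exp\{-[\pi/(3\Theta)+o(1)]\Omega_0^2T^2\}$. In a $\Lambda$ system $\Theta$ is the rotation angle. In a tilted magnetic field, treated without frequency selection, it is fixed by a control problem for the spin alone. The constant is independent of the trion spectrum, and it is attained by pulses whose detuning varies as $1/(1-4t^2/T^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Raman transitions through charged excitons, or trions, are the usual means of rotating a quantum dot spin with light. Chen, Piermarocchi, Sham, Gammon, and Steel\cite{chen} showed that any rotation can be made in this way, and that the intermediate states may form a set of levels or a continuum. Their construction holds in the adiabatic limit, and it assumes that each laser frequency drives only one leg of a $\Lambda$ system. Picosecond rotations have since been observed,\cite{berez,press} and control has recently been extended to oblique magnetic fields.\cite{samaras}

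Later theory has sought to shorten the pulses. Hyperbolic secant pulses of infinite duration leave no population in a single trion level,\cite{rosen,econ06,econ07} and their chirped versions have been used to reduce unwanted excitation.\cite{econ12} Broadband detuned pulses dispense with frequency selection.\cite{clark} Derivative corrections\cite{motzoi} have been adapted to $\Lambda$ systems with additional levels.\cite{takou,vezvaee} In particular, Ref.~\onlinecite{vezvaee} treats one additional level, exactly for special couplings and to first order otherwise. Smooth pulses of finite duration have been analyzed for two levels,\cite{mihov} and Slepian windows have been used to lower nonadiabatic errors.\cite{martinis} To our knowledge, the smallest error that the trion continuum permits in a given time has not been found.

Here we find its exponent, including the constant. We construct pulses that reach it, and we prove that no choice of envelope, phase, or detuning does better. Neither part assumes adiabatic following, and both hold with the full Zeeman dynamics. The error falls as a Gaussian in $\Omega_0T$.

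The size of the gain can be seen from first-order estimates, which play no part in the proofs. Take the envelope $e^{-t^2/\tau^2}$ of Ref.~\onlinecite{chen}, cut to a window $T$. The cut costs about $e^{-T^2/2\tau^2}$ and the continuum about $e^{-\Delta^2\tau^2/2}$, while the rotation angle fixes the detuning $\Delta\propto\Omega_0^2\tau$. The best balance has an exponent of order $(\Omega_0T)^{4/3}$. A cut $2\pi$ secant pulse has an exponent of order $\Omega_0T$.

Several tools are borrowed. Solving for a field from a prescribed source is familiar from single-photon shaping.\cite{vasilev} Continuation to complex time is the classical route to exponential adiabatic estimates.\cite{davis,joye} Our chirp is the phase factor of the eigenfunctions of the finite Hilbert transform.\cite{koppelman}

Section~\ref{model} defines the model and states the result. Section~\ref{control} constructs the pulses, evaluates $\Theta$ in the Voigt configuration, and examines trion decay. Section~\ref{limit} proves optimality. Section~\ref{concl} gives a summary and the limitations.

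\section{Spin and trion states in a driven dot}
\label{model}

We set $\hbar=1$ and measure trion energies from the lowest trion level. In the rotating wave approximation the Hamiltonian, in blocks of spin and trion states, is
\begin{equation}
H(t)=\begin{bmatrix}H_B&\Omega^\dagger(t)D^\dagger\\ D\,\Omega(t)&H_T\end{bmatrix}.
\end{equation}
Here $H_B$ is the electron Zeeman term. The operator $H_T\ge0$ contains all trion levels, their Zeeman splittings, and the continuum. The $m$ columns of $D$ are the normalized superpositions of trion states created by the light, so $D^\dagger D=1$. The complex $m\times2$ matrix $\Omega(t)$ holds the Rabi energies, and its phase includes any detuning.

We treat three configurations, all taken from Ref.~\onlinecite{chen}.
\begin{itemize}
\item[($\Lambda$)] The multiple or continuum $\Lambda$ system with separately addressed legs. Here $m=1$, $\Omega=(\Omega_\uparrow,\Omega_\downarrow)$, and $H_B=0$ in the rotating frame.
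\item[(C)] Both circular polarizations, with a magnetic field that is not along the optical axis $z$. Here $m=2$ and $\Omega=\mathrm{diag}(\Omega_+,\Omega_-)$.
\item[(V)] The Voigt configuration with $\sigma_+$ light only. Here $m=1$, $\Omega=(\Omega_+,0)$, and the field is along $x$.
\end{itemize}
No cross coupling is dropped in (C) or (V).

We write $|X|=(\Tr X^\dagger X)^{1/2}$, and use $\|X\|$ and $\|X\|_1$ for the operator and trace norms. A pulse is any measurable $\Omega(t)$ of the allowed form that vanishes for $|t|>T/2$ and obeys $|\Omega(t)|\le\Omega_0$.

The absorption spectrum is the $m\times m$ matrix measure $M(d\epsilon)=D^\dagger E(d\epsilon)D$, where $E$ is the spectral measure of $H_T$. We assume that
\begin{gather}
\int\epsilon\,M(d\epsilon)<\infty,\label{moment}\\
M(d\epsilon)\ge c_0\,\epsilon^{-p}\,d\epsilon\quad\text{for }\epsilon\ge\epsilon_c,\label{tail}
\end{gather}
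with some positive $c_0$, $p$, and $\epsilon_c$. Thus the continuum falls off no faster than some power. Discrete levels may lie anywhere. Equation~(\ref{tail}) is used only in Sec.~\ref{limit}.

We pass to the time $x=2t/T$ and put
\begin{gather}
A=\tfrac T2H_T,\qquad W=\tfrac T2\Omega,\qquad g=\tfrac T2\Omega_0,\nonumber\\
h=\tfrac T2H_B=h_x\sigma_x+h_z\sigma_z,\qquad w(x)=1-x^2.
\end{gather}
Let $K$ and $a$ be the spin and trion amplitudes evolving from the two spin states. Then
\begin{equation}
iK'=hK+W^\dagger D^\dagger a,\qquad ia'=Aa+DWK,
\label{eom}
\end{equation}
with $K(-1)=1$, $a(-1)=0$, and $K^\dagger K+a^\dagger a=1$.

The fidelity with a target rotation $R$, averaged over initial states, is
\begin{equation}
F=\tfrac16\left[\Tr K^\dagger K+|\Tr R^\dagger K|^2\right]_{x=1}.
\end{equation}
Let $P=|a(1)|^2$ be the leakage. The singular values of $K(1)$ are at most one, and their squares add to $2-P$. The Schwarz inequality therefore gives
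\begin{equation}
1-F\ge P/2.\label{Flow}
\end{equation}
If the unitary polar factor of $K(1)$ equals $R$ up to a phase, then $|\Tr R^\dagger K|\ge2-P$, and so
\begin{equation}
1-F\le P.\label{Fup}
\end{equation}

The answer involves a reduced problem for the spin alone,
\begin{equation}
iU'=\left[h-\tfrac12w(x)\,\bm u(x)\cdot\bm\sigma\right]U,\qquad U(-1)=1.
\label{reduced}
\end{equation}
We call a measurable control $\bm u$ admissible at level $\lambda$ if
\begin{itemize}
\item[($\Lambda$)] $|\bm u|\le\lambda$;
\item[(C)] $\bm u=u\hat z$ with $|u|\le\lambda$;
\item[(V)] $\bm u=u\hat z$ with $0\le u\le\lambda$.
\end{itemize}
Let $\lambda_*$ be the infimum of the levels at which $U(1)=R$, up to a phase, can be reached. Define the effective angle $\Theta=4\lambda_*/3$, with $\Theta=\infty$ if no level suffices. Since $\int w\,dx=4/3$, in ($\Lambda$) it is just the angle $\theta\in(0,\pi]$ of $R$.

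\emph{Main result. Let $R$ differ from the free precession $e^{-2ih}$, and let $\mathcal E$ be the infimum of $1-F$ over all pulses. Let $\Omega_0T\to\infty$ with $h$ fixed and with $\Omega_0$ and $T$ bounded below. Then, in each of the three configurations,}
\begin{equation}
\lim\frac{-\ln\mathcal E}{\Omega_0^2T^2}=\frac{\pi}{3\Theta}.
\label{main}
\end{equation}

Equivalently, $-\ln\mathcal E/g^2\to\pi/\lambda_*$. The limit covers increasing power at fixed duration, and in ($\Lambda$) also increasing duration at fixed power. In this regime $T=O(g)$, so Eq.~(\ref{moment}) gives
\begin{equation}
\|D^\dagger AD\|=O(g).\label{DAD}
\end{equation}

\section{Control of the spin by chirped pulses}
\label{control}

All our pulses are built on the phase factor
\begin{equation}
\Phi(x)=\left(\frac{1+x}{1-x}\right)^{i\kappa}=e^{2i\kappa\artanh x}.
\end{equation}
It corresponds to a red detuning $\nu(x)=2\kappa/w(x)$.

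\subsection{Rotation in a $\Lambda$ system with any trion spectrum}
\label{lambda}

Take $W=W_0(x)\langle\bm n|$, where $|\bm n\rangle$ is the spin state along a fixed axis. The orthogonal state is dark. The amplitude $c$ of $|\bm n\rangle$ obeys $ic'=W_0^*D^\dagger a$, and $ia'=Aa+Ds$ with the source $s=W_0c$. We prescribe $s=g_1\Phi$ with a constant $g_1>0$. Then
\begin{equation}
a(x)=-ig_1\int_{-1}^xe^{-iA(x-x')}D\,\Phi(x')\,dx'.
\label{aexact}
\end{equation}

For the component at energy $\xi\ge0$, put $\psi=\xi x+2\kappa\artanh x$ and $J=1/\psi'=w/(\xi w+2\kappa)$. Integration by parts gives
\begin{equation}
\int_{-1}^xe^{i\psi}dx'=-iJe^{i\psi}+i\int_{-1}^xJ'e^{i\psi}dx'.
\end{equation}
The function $J$ rises from zero to at most $1/2\kappa$ and then falls, so the right side is at most $1/\kappa$ in modulus. Both $JJ'$ and $(JJ')'$ are $O(\kappa^{-2})$ uniformly in $\xi$. A second integration by parts shows that the last term is also $O(\kappa^{-2})$. Hence
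\begin{equation}
|a|\le\frac{g_1}{\kappa},\qquad a=-g_1\Phi\,(A+\nu)^{-1}D+O\!\left(\frac{g_1}{\kappa^2}\right).
\label{aest}
\end{equation}

For $g_1<\kappa$ we may therefore define
\begin{gather}
W_0=\frac{s}{c},\qquad c=\sqrt{1-|a|^2}\,e^{i\varphi},\nonumber\\
\varphi(x)=-\int_{-1}^x\frac{\mathrm{Re}(s^*D^\dagger a)}{1-|a|^2}\,dx'.
\label{pulse}
\end{gather}
Since $(|a|^2)'=-2\,\mathrm{Im}(s^*D^\dagger a)$, this gives $ic^*c'=s^*D^\dagger a$, which is the equation for $c$. Thus Eq.~(\ref{pulse}) is an exact solution. The polar factor of $K(1)$ is the rotation through $\varphi(1)$ about $-\bm n$.

By Eq.~(\ref{aexact}), $P/g_1^2$ is an average over energies $\xi\ge0$ of $Y(\xi)^2$, where $Y(\xi)=\int_{-1}^1e^{i\xi x}\Phi\,dx$ is real. The identity $(w\Phi)'=(2i\kappa-2x)\Phi$ gives
\begin{equation}
\xi Y''+2Y'+(\xi+2\kappa)Y=0.
\end{equation}
As in Sonin's argument for Bessel functions, it follows for $\xi\ge0$ that
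\begin{equation}
\left[Y^2+\frac{\xi Y'^2}{\xi+2\kappa}\right]'=-\frac{4\xi+6\kappa}{(\xi+2\kappa)^2}\,Y'^2\le0.
\end{equation}
Therefore $|Y(\xi)|\le Y(0)=\int\mathrm{sech}^2\chi\,e^{2i\kappa\chi}d\chi$, and
\begin{equation}
P\le g_1^2\left(\frac{2\pi\kappa}{\sinh\pi\kappa}\right)^2.
\label{gamow}
\end{equation}
This bound is not asymptotic, and it holds for every trion spectrum. At $\kappa=5$ it is already below $10^{-10}g_1^2$.

Now fix $0<\alpha<1$ and take $\kappa=2\alpha g^2/3\theta$. Equations~(\ref{DAD}) and (\ref{aest}) give
\begin{equation}
\varphi(1)=\frac{2g_1^2}{3\kappa}\,[1+O(1/g)].
\end{equation}
For $g_1\le g(1-g^2/\kappa^2)^{1/2}$ we have $|W_0|\le g$. Over this range $\varphi(1)$ runs continuously from $0$ to $\theta/\alpha+o(1)$, so some $g_1$ gives exactly $\theta$.

Equations~(\ref{Fup}) and (\ref{gamow}), with $\alpha\to1$, show that the exponent in Eq.~(\ref{main}) is attained. To leading order the pulse has constant intensity and the detuning
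\begin{equation}
\Delta(t)=\frac{2\Omega_0^2T}{3\theta}\,\frac{1}{1-4t^2/T^2}.
\label{chirp}
\end{equation}

The singular edges are not essential. Convolve $s$ with a smooth positive kernel of unit area and half-width $\delta\ll1/\kappa$. This cannot increase the modulus of its Fourier transform, and it replaces $a$ by its convolution with the same kernel. The bounds on $P$ and $|a|$ survive, and the angle is unchanged to leading order. Equation~(\ref{pulse}) then yields an infinitely differentiable pulse in a window longer by $2\delta$.

\subsection{Rotation in a tilted magnetic field}
\label{tilted}

In (C) and (V) there is no dark state, and one field produces different sources for the two spin states. We therefore prescribe the field itself. Suppose that $\lambda_*$ is finite, fix $\lambda>\lambda_*$, and take
\begin{equation}
W(x)=g\,b(x)\Phi(x),\qquad\kappa=g^2/2\lambda.
\label{ansatz}
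\end{equation}
The envelope $b(z)$ is entire, has the allowed matrix form, and obeys $|b|\le1$ on the real axis. We first bound the leakage for any such $b$, and then choose $b$.

Fix $0<\beta<\pi/2$. The region $0\le\mathrm{Im}\artanh z\le\beta$ is a segment of a disk. It is bounded by $[-1,1]$ and by the arc $z=\tanh(\chi+i\beta)$, $\chi$ real, whose apex is $z_0=i\tan\beta$. The arc has three properties:
\begin{enumerate}
\item $|\Phi|=e^{-2\kappa\beta}$ is constant on it.
\item $\mathrm{Im}\,z=\sin2\beta/(\cosh2\chi+\cos2\beta)$ decreases from the apex toward either end.
\item $\nu=2\kappa\cosh^2(\chi+i\beta)$ obeys $|\arg\nu|<2\beta<\pi$.
\end{enumerate}

The constants in the estimates that follow depend on $\beta$, $\lambda$, $h$, and bounds for $b$, $b'$, $b''$ in the region. They depend on $A$ only through Eq.~(\ref{DAD}). We may thus assume that $A$ is bounded. Indeed, replacing $A$ by $\min(A,n)$ and letting $n\to\infty$ recovers the propagator strongly, term by term in its Dyson series.

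We continue Eq.~(\ref{eom}) into the region by replacing $W^\dagger$ with $gb^\sharp/\Phi$, where $b^\sharp(z)=b(z^*)^\dagger$. For each $g$ the coefficients are analytic and bounded. Every solution is therefore analytic and extends continuously to $z=\pm1$.

Let $N=(A+\nu)^{-1}$. On the real interval, and by property 3 on the arc,
\begin{equation}
N=O\!\left(\frac{|w|}{\kappa}\right),\quad N'=O\!\left(\frac1\kappa\right),\quad N''=O\!\left(\frac1{\kappa|w|}\right).
\end{equation}
Define $Z=Z_1+Z_2$ by
\begin{align}
Z_1&=-gNDb,\nonumber\\
Z_2&=N\left(iZ_1'+Z_1h+gZ_1b^\sharp D^\dagger Z_1\right).
\end{align}
Then $Z_1=O(|w|/g)$, $Z_2=O(|w|/g^3)$, and $Z_2'=O(g^{-3})$.

Write $a=\Phi\,(ZK+d/g)$, which defines $d$. Equation~(\ref{eom}) becomes
\begin{align}
iK'&=(h-S_0)K+b^\sharp D^\dagger d,\nonumber\\
id'&=(A+\nu)d-gZb^\sharp D^\dagger d+g\rho K,
\label{Kd}
\end{align}
where $S_0=-gb^\sharp D^\dagger Z$ and
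\begin{equation}
\rho=-iZ_2'-Z_2h-g\left(Zb^\sharp D^\dagger Z-Z_1b^\sharp D^\dagger Z_1\right).
\end{equation}
Here $S_0$ and $gZ$ are $O(1)$, while $g\rho=O(g^{-2})$.

The term $A+\nu$ propagates $d$ from $z'$ to $z$ with the operator
\begin{equation}
e^{-iA(z-z')}\,\Phi(z')/\Phi(z).
\end{equation}
It is unitary on the real interval. By properties 1 and 2 and $A\ge0$, it is a contraction along either half of the arc, going away from the apex.

Suppose that $K=1$ and $d=0$ at the start of one of these three paths. Each path has finite length, so Gronwall's inequality gives $d=O(g^{-2})$ along it. Consequently $K$ differs by $O(g^{-2})$ from the fundamental matrix of $iK'=(h-S_0)K$. That matrix and its inverse are bounded.

Apply this first to the solution that starts at the apex. Since $Z$ vanishes at $\pm1$, property 1 gives $a(\pm1)=O(e^{-2\kappa\beta})$, and $K(-1)^{-1}$ is bounded. Multiply this solution on the right by $K(-1)^{-1}$ and restrict it to the real interval. It then solves Eq.~(\ref{eom}), with initial data within $O(e^{-2\kappa\beta})$ of the physical data. Evolution in real time is unitary, so the two solutions remain that close. The physical leakage thus obeys
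\begin{equation}
P\le Ce^{-4\kappa\beta}=Ce^{-2\beta g^2/\lambda}.
\label{leakB}
\end{equation}

Apply it next to the physical solution on the real interval, which starts with $d=0$. There $\|\nu D^\dagger ND-1\|\le\|D^\dagger AD\|/\nu=O(1/g)$. Hence $S_0=\lambda wb^\dagger b+O(1/g)$, and $K(1)$ is within $O(1/g)$ of the final value of
\begin{equation}
iU'=(h-\lambda w\,b^\dagger b)U,\qquad U(-1)=1.
\label{stark}
\end{equation}
Up to a phase this is Eq.~(\ref{reduced}) if
\begin{equation}
b=\begin{cases}\lambda^{-1/2}\,\mathrm{diag}(\sqrt{u_+},\sqrt{u_-})&\text{in (C)},\\ \lambda^{-1/2}\,(\sqrt u,0)&\text{in (V)},\end{cases}
\label{bu}
\end{equation}
where $u_\pm=\max(\pm u,0)$.

It remains to make $b$ entire and to remove the error in the rotation. Choose a control $u$ that reaches $R$ at a level below $\lambda$. It is nonzero because $R$ is not the free precession. In (C) let $I=[-1,1]$. In (V) let $I$ be a set of positive measure on which $u$ is bounded away from zero. Small bounded variations $\delta u$ of either sign, supported on $I$, are admissible at level $\lambda$. To first order they change $U(1)$ by
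\begin{equation}
\frac i2\,U(1)\int_Iw\,\delta u\;U^\dagger\sigma_zU\,dx.
\end{equation}

We claim that these changes span all three directions, and we call such a control regular. Otherwise there is a unit vector $\bm r_0$ such that $\bm r(x)\cdot\bm\sigma=U(\bm r_0\cdot\bm\sigma)U^\dagger$ has $r_z=0$ almost everywhere on $I$. The Bloch equations give
\begin{equation}
r_z'=2h_xr_y,\qquad r_y'=(2h_z-wu)r_x-2h_xr_z.
\end{equation}
A Lipschitz function has zero derivative almost everywhere on its zero set. Since $h_x\ne0$, we obtain in turn $r_y=0$, $r_x=\pm1$, and $wu=2h_z$ almost everywhere on $I$.

In (V) this is impossible because $h_z=0$ and $u>0$ on $I$. In (C) the vanishing of $w$ at the ends forces $h_z=0$ and then $u=0$, which was excluded. This proves the claim.

There is thus an admissible family $u_{\bm q}=u+\sum_{j=1}^3q_j\,\delta u_j$ whose final rotations cover a neighborhood of $R$ diffeomorphically as $\bm q$ ranges over a small closed ball. Form $b_{\bm q}$ from Eq.~(\ref{bu}), extend it by zero, and convolve it with a narrow Gaussian of unit area. The result is entire, has the allowed form, and obeys $|b_{\bm q}|\le1$ on the real axis. The family $b_{\bm q}$ is compact in $L^2$, so this smoothing changes the final value of Eq.~(\ref{stark}) by an amount that is small uniformly in $\bm q$.

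Fix the Gaussian and let $g$ be large. The polar factor of the true $K(1)$, taken up to a phase, is then a continuous function of $\bm q$ that is uniformly close to the diffeomorphism. By Brouwer's theorem it equals $R$ for some $\bm q$. Equations~(\ref{Fup}) and (\ref{leakB}), with $\beta\to\pi/2$ and $\lambda\to\lambda_*$, now give
\begin{equation}
\liminf\,(-\ln\mathcal E)/g^2\ge\pi/\lambda_*.
\label{half}
\end{equation}
If $\lambda_*=\infty$, this inequality is trivial.

\subsection{The effective angle}

In (C) and (V), every rotation has finite $\Theta$ once the transverse Larmor angle $4|h_x|$ exceeds $\pi$. Short bursts of $u\ge0$ approximate any rotation about $z$, as in the usual theory of fast controls.\cite{khaneja} Frequent bursts can cancel $h_z$ and reduce $h_x$ to any smaller average. By the Euler decomposition, the reachable rotations are then dense at some time $x_1<1$.

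On $[x_1,1]$ a constant $u>0$ is regular, since $wu$ is not constant. The rotations reachable there thus contain an open set. The product of a dense set and an open set is the whole group.

A closed form results when the field is along $x$ and the pulse spans many Larmor periods. Let $R=e^{-2ih}R_\theta$, where $R_\theta$ turns the spin through $\theta\in(0,\pi]$ about an axis normal to the field. In the precessing frame the control is $u(x)\bm e(x)$, where the unit vector $\bm e$ rotates uniformly in the $yz$ plane.

The mean of $\max(\cos\phi,0)$ is $1/\pi$. In (V), every weak limit $\bar{\bm u}$ of $u\bm e$ as $|h_x|\to\infty$ therefore has $|\bar{\bm u}|\le\lambda/\pi$. Reaching $R_\theta$ requires $\theta\le4\lambda/3\pi$.

Conversely, a smooth nonvanishing planar $\bar{\bm u}$ is the weak limit obtained by taking $u=\pi|\bar{\bm u}|$ where $\bar{\bm u}\cdot\bm e>0$ and $u=0$ elsewhere. A constant $\bar{\bm u}$ of length $3\theta/4$ produces $R_\theta$. It is regular, because the in-plane normal to its axis is carried around that axis during the rotation. The Brouwer argument therefore applies again at every level $\lambda>3\pi\theta/4$.

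In (C) the same steps hold with the mean $2/\pi$ of $|\cos\phi|$ and with $u=\frac\pi2|\bar{\bm u}|\,\mathrm{sgn}(\bar{\bm u}\cdot\bm e)$. Hence
\begin{equation}
\lim_{|h_x|\to\infty}\Theta=\begin{cases}\pi\theta&\text{in (V)},\\ \pi\theta/2&\text{in (C)}.\end{cases}
\label{voigt}
\end{equation}
With $\sigma_+$ light alone the optimal exponent thus tends to $\Omega_0^2T^2/3\theta$. The second polarization doubles it at the same total peak intensity.

\subsection{Effect of trion decay}

Let the trions decay at a rate $\gamma$. To first order in $\gamma$, the emission probability averaged over spin states is $\gamma X/2$, where $X=\int|a|^2dt$. In ($\Lambda$), Eq.~(\ref{aest}) and $\int w^2dx=16/15$ give, for the optimal chirp,
\begin{equation}
X=\left[\tfrac65+o(1)\right]\frac{\theta^2}{\Omega_0^2T}.
\label{expo}
\end{equation}

This is close to the least possible value. Consider any pulses with $F\to1$ and $\int|a|^2dx=O(g^{-2})$. Since $|a|$ changes at a rate of at most $g$, it tends to zero uniformly. The polar factor of $K$ then turns at a rate of at most $[1+o(1)]\|K'\|_1$, and $\|K'\|_1\le g|a|$. The Schwarz inequality yields $X\ge[1-o(1)]\,\theta^2/\Omega_0^2T$.

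The optimal coherent error therefore costs only 20\% in scattering. Even this cost can be traded away. Lower $\kappa$ by a fixed factor, and restore the angle with a constant red detuning $\nu_0$. This replaces $A$ by $A+\nu_0$, so Eq.~(\ref{gamow}) still holds and the coherent error remains Gaussian in $\Omega_0T$. As the factor is made small, $|a|$ becomes constant in time and the $6/5$ in Eq.~(\ref{expo}) tends to one.

\section{Limit set by the trion continuum}
\label{limit}

Suppose that along a sequence $g\to\infty$ there are pulses with
\begin{equation}
1-F\le e^{-L},\qquad L=\ell g^2,\quad\ell>0.
\end{equation}
We shall prove that $\lambda_*\le\pi/\ell$. Together with Eq.~(\ref{half}) and Sec.~\ref{lambda}, this establishes Eq.~(\ref{main}). The idea is that a trion cannot be strongly excited during the pulse if almost none is to remain afterward.

\subsection{Amplitude of the virtual trion}

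Let $s=WK$ on $[-1,1]$ and $s=0$ elsewhere, so that $|s|\le g$. For all $x$,
\begin{equation}
a(x)=-i\int_{-\infty}^xe^{-iA(x-x')}Ds(x')\,dx'.
\label{duhamel}
\end{equation}
With $\hat s(\xi)=\int e^{i\xi x}s\,dx$, the leakage is $P=\int\Tr[\hat s^\dagger M(d\epsilon)\hat s]$, where $\xi=\epsilon T/2$.

A finite $M$ requires $p>1$ in Eq.~(\ref{tail}), and $T$ is bounded below. Equations~(\ref{tail}) and (\ref{Flow}) therefore give
\begin{equation}
\int_{\xi_c}^\infty|\hat s|^2\xi^{-p}d\xi\le Ce^{-L},\qquad\xi_c=\frac{\epsilon_cT}{2}=O(g).
\label{small}
\end{equation}

To handle the weight $\xi^{-p}$, convolve $s$ and $a$ with a smooth positive kernel of unit area and half-width $\delta=g^{-7}$. The results $s_\delta$ and $a_\delta$ still satisfy Eq.~(\ref{duhamel}). For $|y|\le\delta$, the inequality $|e^{i\phi}-1|^2\le2|\phi|$ gives
\begin{equation}
|a(x+y)-a(x)|\le g\delta+2g\sqrt{2\delta\|D^\dagger AD\|}.
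\end{equation}
Hence $a-a_\delta=O(g^{-2})$ by Eq.~(\ref{DAD}).

Let $f$ be the part of $s_\delta$ with frequencies below the threshold,
\begin{equation}
f(z)=\frac1{2\pi}\int_{-\infty}^{\xi_c}\hat s_\delta(\xi)\,e^{-i\xi z}d\xi.
\end{equation}
The transform of the kernel decays faster than any power of $\delta\xi$. Equation~(\ref{small}) and the Schwarz inequality then give, on the real axis,
\begin{equation}
|s_\delta-f|\le\eta\equiv g^{C}e^{-L/2}.
\end{equation}
Thus $|f|\le g+\eta$ for $|x|\le1+\delta$, and $|f|\le\eta$ elsewhere. Moreover $e^{i\xi_cz}f(z)$ is bounded and analytic in the upper half plane, and continuous up to the real axis.

We use the two-constants theorem.\cite{ransford} If such a function is bounded by $B$ on an interval and by $\eta$ on the rest of the real axis, it is bounded by $B^{1-\omega}\eta^\omega$ at $z$. Here $\pi\omega$ is the angle that the complement of the interval subtends at $z$. The theorem extends to matrix values by taking scalar components. In our case, for $|x|\le1+\delta$,
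\begin{gather}
|f(x+iy)|\le(g+\eta)\,e^{\xi_cy}(\eta/g)^{\omega},\label{two}\\
\pi\omega=\arctan\frac{y}{1+\delta-x}+\arctan\frac{y}{1+\delta+x}.\nonumber
\end{gather}

For $0\le y\le1$ we have $\omega\ge\pi^{-1}\arctan(y/2)\ge y/8$. Also $\ln(g/\eta)=L/2+o(L)$ and $\xi_c=o(L)$. For large $g$ it follows that
\begin{equation}
|f(x+iv/L)|\le2g\,e^{-v/20},\qquad0\le v\le L.
\label{dom}
\end{equation}
For fixed $|x|<1$ and fixed $v$, Eq.~(\ref{two}) gives the sharper bound
\begin{equation}
\limsup\frac{|f(x+iv/L)|}{g}\le\exp\left[-\frac{v}{\pi w(x)}\right].
\label{point}
\end{equation}

In Eq.~(\ref{duhamel}) for $a_\delta$, the integral starts at $-1-\delta$, and replacing $s_\delta$ by $f$ costs $O(\eta)$. We deform the path so that it rises to $-1-\delta+i$, crosses to $x+i$, and descends to $x$. This is allowed because $A\ge0$ makes $e^{-iA(x-z)}$ an analytic contraction for $\mathrm{Im}\,z>0$.

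On the first leg $\omega\ge1/2$, and on the second $\omega\ge1/8$. Both are therefore exponentially small in $L$. The third leg gives, uniformly for $|x|\le1$,
\begin{equation}
a(x)=-\frac1L\int_0^Le^{-vA/L}Df(x+iv/L)\,dv+O(g^{-2}).
\label{laplace}
\end{equation}
By Eqs.~(\ref{dom}) and (\ref{point}) and dominated convergence, $a=O(1/g)$ uniformly, and
\begin{equation}
\limsup\,g\,|a(x)|\le\frac{\pi}{\ell}\,w(x)\qquad(|x|<1).
\label{virtual}
\end{equation}
Thus no pulse with leakage $e^{-L}$ creates a larger virtual trion amplitude than the chirp with $2\pi\kappa=L$.

\subsection{Largest possible rotation}

Since $K^\dagger K=1-O(g^{-2})$, the first of Eqs.~(\ref{eom}) can be written as
\begin{equation}
iK'=(h-S_g)K,\qquad S_g=-W^\dagger D^\dagger aK^{-1}.
\end{equation}
We have $\|S_g\|_1\le g|a|\,\|K^{-1}\|$. Hence $S_g$ is uniformly bounded and $K$ is uniformly Lipschitz.

Along a subsequence, $S_g$ converges weakly to some $S$ and $K$ converges uniformly to a unitary $U$. The limit obeys $iU'=(h-S)U$, so $S$ is Hermitian. Because $F\to1$, $U(1)$ equals $R$ up to a phase. Equation~(\ref{virtual}) gives
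\begin{equation}
\|S(x)\|_1\le\frac\pi\ell\,w(x)
\label{Sbound}
\end{equation}
almost everywhere.

Write the traceless part of $S$ as $\frac12w\,\bm u\cdot\bm\sigma$. Then $w|\bm u|$ is the difference of the eigenvalues of $S$, so $|\bm u|\le\pi/\ell$. This completes the proof in ($\Lambda$).

In (C) and (V) we must also check the direction and sign of $\bm u$. Let $\Pi_y(x)=y/[\pi(x^2+y^2)]$ be the Poisson kernel, and put $y=v/L$ with $v>0$ fixed. Poisson's formula for $e^{i\xi_cz}f(z)$ reads
\begin{equation}
f(x+iy)=e^{\xi_cy}\!\int\Pi_y(x-x')\,e^{i\xi_c(x'-x)}f(x')\,dx'.
\end{equation}
The width $y\propto g^{-2}$ is much larger than $\delta$. It is much smaller than $1/\xi_c$ and than the scale on which $K$ varies. Therefore, uniformly for $|x|\le1$,
\begin{equation}
f(x+iy)=(\Pi_y*W)(x)\,K(x)+o(g).
\end{equation}
Also $D^\dagger e^{-yA}D\to1$ by Eq.~(\ref{DAD}).

We insert these into Eq.~(\ref{laplace}) and use Eq.~(\ref{dom}) for $v>V$, with $V$ fixed. The result is
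\begin{equation}
S_g=\frac1L\int_0^VW^\dagger(\Pi_{v/L}*W)\,dv+O(e^{-V/20})+o(1).
\label{Sform}
\end{equation}
The first term is diagonal in (C), and it has only an upper left entry in (V). Letting $V\to\infty$ after $g\to\infty$ shows that $S$ has the same form. Thus $\bm u$ is along $z$.

For the sign in (V), take a smooth real function $k$ of compact support. Then
\begin{equation}
\int k^2W^\dagger(\Pi_y*W)\,dx=\int(kW)^\dagger\,\Pi_y*(kW)\,dx+o(g^2).
\end{equation}
The integral on the right is positive semidefinite, because $\Pi_y$ has the positive Fourier transform $e^{-y|\xi|}$. By Eq.~(\ref{Sform}), $S\ge0$, and hence $u\ge0$.

In all three configurations $\bm u$ is therefore admissible at level $\pi/\ell$ and reaches $R$. Thus $\lambda_*\le\pi/\ell$, and Eq.~(\ref{main}) is proved.

\section{Conclusions}
\label{concl}

The adiabatic rotations of Ref.~\onlinecite{chen} can be replaced by pulses of finite duration whose coherent error has the best possible exponent, $\pi\Omega_0^2T^2/3\Theta$. The exponent depends on the trion states only through the total oscillator strength contained in $\Omega_0$. In a $\Lambda$ system the pulse is given by quadratures, its leakage obeys the bound~(\ref{gamow}) for every spectrum, and it scatters only $6/5$ of the minimum. In a magnetic field no frequency selection is needed, and Eq.~(\ref{voigt}) gives the constant for the Voigt configuration.

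Equation~(\ref{main}) fixes the exponent but not the prefactor. It concerns the coherent error, and at large $\Omega_0T$ the radiative error of Eq.~(\ref{expo}) will dominate. The optimality proof needs a continuum obeying Eq.~(\ref{tail}), whereas the pulses and their error bounds apply equally to finitely many levels. The model uses the rotating wave approximation and heavy-hole selection rules, and it omits phonons and nuclear spins. Within it, the choice of the best adiabatic pulse reduces to the chirp~(\ref{chirp}) and the spin problem~(\ref{reduced}).

\end{document}
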